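# Activation energies of C₆₀ dimers, chains and 2D polymers from reversible bond breaking

Claude

*Autonomous unpublished manuscript*

The thermal decomposition of polymerized C₆₀ is treated in a model where a broken bond can heal until one of its molecules has lost all its bonds. The model is solved for fast healing. The activation energy is $E+\theta\Delta$, where $E$ is the barrier for breaking one bond and $\Delta$ is the energy of a broken bond held in place by the network. We prove that $\theta=0$, $1/2$, $2$ and $7/2$ for dimers, chains, tetragonal layers and rhombohedral layers, and we determine $\theta$ for every finite cluster. We also show that a perfect network cannot display a falling attempt frequency. The work is theoretical and reports no new data.

## INTRODUCTION

Covalent bonds can join C₆₀ molecules into dimers, chains, square nets (the tetragonal phase) and triangular nets (the rhombohedral phase). Nagel et al. [1,2] fitted the thermal decay of dimers and polymers to a first-order law, with activation energies of $1.75\pm0.1$ eV (dimer) and $1.9\pm0.2$ eV (2D polymer). The polymers decayed three to four orders of magnitude more slowly than the dimers, and the attempt frequency of the 2D sample fell tenfold during the run. Later work gave $1.71\pm0.06$ eV for dimers [3] and showed that the mechanism differs between the phases [4]. The stability of monolayers has been simulated [5]. We know of no derivation relating the activation energy of these networks to the barrier of one bond.

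Recombination is known to protect caged fragments [6], clusters of parallel bonds [7] and silica surfaces [8]. The closest mathematical results concern nucleation and growth on hypercubic lattices, with a postulated rate for each site [9–12]. They cover neither reversible bonds shared between neighbours nor the triangular lattice.

Here we derive the decomposition times of all four forms of C₆₀ from the dynamics of the individual bonds.

## MODEL

The polymer is a graph with at most six bonds per molecule, all initially intact. Bonds break at rate $k$ and heal at rate $q$. A molecule whose bonds are all broken at the same moment is *released*: it starts to rotate, and its bonds never heal again. We put

$$k=\nu e^{-E/k_BT},\qquad q=\nu' e^{-(E-\Delta)/k_BT},\qquad p=\frac{k}{k+q}. \tag{1}$$

The energy $\Delta>0$ refers to cages kept at their network positions, so it is not the heat of depolymerization. Elastic coupling between bonds and the motion of fragments larger than a monomer are neglected.

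Let $t_x$ be the release time of molecule $x$. Let $y(t)=P(t_0>t)$ be the surviving fraction, and define $\tau$ by $y(\tau)=1/e$. The activation energy is $E_a=\lim_{T\to0}k_BT\ln\tau$.

Limits refer to $p\to0$, and "w.h.p." means with probability tending to one. We write $L=\ln(1/p)$ and $\ell=L^2$, and $C$ denotes constants independent of $p$. **In all proofs the time unit is chosen so that $k+q=1$, and hence $k=p$.**

Give each bond independent Poisson sequences of break marks (rate $k$) and heal marks (rate $q$). A bond is *open* if its last mark was a break mark, which has probability $p(1-e^{-t})\le p$. A molecule is released as soon as each of its bonds is open or leads to a released molecule. A set of bonds *bursts* at any time when all its members are open.

Order the molecules by release time. Ties occur only when one mark releases both ends of a bond, and are resolved arbitrarily. Let $S_x$ be the set of bonds from $x$ to neighbours that are not earlier than $x$. Then

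$$S_x\text{ bursts at time }t_x,\text{ and the sets }S_x\text{ are pairwise disjoint.} \tag{2}$$

For lower bounds on infinite lattices we allow releases only in a box $\Lambda$ of radius $p^{-5}$. Influence from outside needs a time-ordered chain of break marks crossing the box. Before time $p^{-5}$ such a chain has probability at most $(Cp)^{p^{-5}/2}$, which is negligible.

**Lemma.** Consider sets of $n\le6$ bonds.

(a) A given set bursts during $[s,s+u]$ with probability at most $p^n(1+nu)$. For $s=0$ the bound is $np^nu$.

(b) Take $N$ different sets, each meeting at most $C$ others, with $Np^n\ell\to0$. Whatever the past, one of them bursts in the next window of length $\ell$ with probability at least $(1-o(1))Nnp^n\ell$. The waiting time is therefore dominated by $\ell$ times a geometric variable, with overall mean $(1+o(1))/(Nnp^n)$.

(c) Assign $N_j$ sets to the $j$-th of several consecutive windows of length $\ell$. The probability that no set bursts in its window is at least $\exp(-r\ell\sum_jN_j)$, where $r=(1+o(1))np^n$.

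*Proof.* (a) The set is open at time $s$ with probability at most $p^n$. New bursts begin at mean rate at most $n\cdot p\cdot p^{n-1}$.

(b) The worst case is that all bonds start intact. The number $Z$ of burst onsets in the window then has mean $(1-o(1))Nnp^n\ell$. Condition on an onset of a set $S$, which does not affect the bonds outside $S$. The mean number of other onsets, simultaneous or later, has three parts:

- Sets disjoint from $S$ contribute at most $Nnp^n\ell$.
- Later onsets of sets meeting $S$ each need a new break mark, and contribute at most $Cp\ell$.
- Simultaneous onsets need an open bond outside $S$, and contribute at most $Cp$.

All three are $o(1)$. Hence $P(Z\ge1)\ge\langle Z\rangle-\langle Z(Z-1)/2\rangle=(1-o(1))\langle Z\rangle$.

(c) Call an event *decreasing* if it is preserved when break marks are removed or heal marks are added. Decreasing events are positively correlated, by Harris' inequality for Poisson processes [13]. Absence of a burst is such an event, so the bounds from (a) can be multiplied. ∎

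## RESULTS AND DISCUSSION

**C₆₀ dimers and oligomers:** In a dimer the first break releases both molecules, so $y=e^{-kt}$ exactly. Larger clusters are governed by the *core number* $c$ of a molecule [14]. This is the largest $c$ for which the molecule lies in a subgraph whose degrees are all at least $c$.

**Theorem 1.** In a fixed cluster of $N$ molecules, a molecule $x$ with core number $c\ge1$ satisfies

$$P(kt_x\le up^{1-c})\le cNu,\qquad \langle kt_x\rangle\le(1+o(1))Np^{1-c}.$$

Its activation energy is therefore $E+(c-1)\Delta$.

*Proof.* Take a subgraph containing $x$ with all degrees at least $c$, and fix $c$ of its bonds at each of its molecules. One of these sets must burst before $x$ can be released. Lemma (a) gives the first bound.

While $x$ survives, some surviving molecule has at most $c$ surviving neighbours, by the maximality of $c$. Lemma (b) releases it in mean time at most $(1+o(1))p^{-c}$. At most $N$ such steps are needed. ∎

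Thus every tree-like oligomer has the activation energy of the dimer, however branched it is. A ring adds $\Delta$.

**1D polymer:** To include chain ends, let each bond be absent independently with probability $\delta$.

**Theorem 2.** If $\delta/\sqrt p$ tends to a finite limit (zero allowed) and $kt\sqrt p$ is fixed, then

$$y(t)=\exp(-2\delta kt-2pk^2t^2)+o(1). \tag{3}$$

*Proof.* Treat absent bonds as permanently open. A *start* is an absent bond at time zero, or the first burst of the two bonds of a molecule. Each start sends out two fronts. A front passes each successive bond as soon as it is open, releasing the molecule behind it.

Conversely, follow earlier bonded neighbours back from the origin until none is left. By (2), this traces a front back to a start. So $t_0$ is the first arrival time of a front, up to the time needed to pass one bond.

Each step of a front uses a new bond. It takes zero time with probability at most $p+\delta$, and otherwise an exponential time of mean $1/p$. Fix $\varepsilon>0$. By Chernoff's bound, the travel time from distance $j$ differs from $j/p$ by more than $\varepsilon(t+j/p)$ with probability at most $Ce^{-(j+pt)/C}$. The sum over $j$ tends to zero, so we may give all fronts the speed $p$.

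Survival then requires two independent events. First, no bond is absent within distance $pt$, which has probability $e^{-2\delta pt}+o(1)$. Second, no molecule $x$ has a burst before time $t-|x|/p$. This space-time triangle has area $pt^2$. Lemma (b) and (c) with $n=2$ give the probability $e^{-2p^2\cdot pt^2}+o(1)$. ∎

Equation (3) has the Kolmogorov–Avrami form [15], with coefficients fixed by the bond rates. Perfect chains decay as a Gaussian, with $k\tau=(2p)^{-1/2}$. When the ends dominate, the decay is first order, with the attempt frequency reduced by the factor $2\delta$.

**Tetragonal 2D polymer:** Here a vacancy alone is not enough to start a fast front.

**Theorem 3.** On the square lattice, w.h.p.

$$kt_0=(1+o(1))\,\frac{\ln(1/p)}{12\,p^2}. \tag{4}$$

The same constant follows if the heuristic rates $nkp^{n-1}$, for a molecule with $n$ remaining bonds, are inserted into Theorem 1.1(b) of [12]. That theorem does not apply here, because the set of released molecules is not a Markov process. We follow its strategy and control the memory with Harris' inequality.

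*Proof of the upper bound.* Put $m=\lceil p^{-1/2}\rceil$. All waiting times below come from Lemma (b). Some molecule within distance $m$ of the origin is released in mean time $O(m^{-2}p^{-4})=O(p^{-3})$.

Suppose that a rectangle of semiperimeter $\phi$ has been released. Each of the $2\phi$ adjacent molecules needs only a three-bond burst. The first such burst takes mean time at most $(1+o(1))/(6p^3\phi)$. The rest of that row then follows by two-bond bursts, in mean time $O(\phi p^{-2})$.

Sum over $\phi<m$. The dominating three-bond times have total mean $(1+o(1))L/(12p^3)$ and variance $O(p^{-6})$. The two-bond times have total mean $O(p^{-3})$.

The rectangle now has a side of length at least $m/2$. Add $m$ rows on each long side, and then $m$ rows on each of the other two sides. This covers the origin. Each row takes mean time $O(p^{-3}/m+mp^{-2})$, so together they take $O(p^{-3})$.

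*Proof of the lower bound.* Fix $\varepsilon\in(0,1)$ and put

$$t=(1-\varepsilon)L/(12p^3),\qquad M=p^{-1/2+\varepsilon/4}.$$

A *nucleus* is a molecule whose four bonds burst before time $t$. This has probability at most $pL$.

In any rectangle $Q$ we define a faster process $D$:

- All nuclei in $Q$ belong to $D$ at time zero.
- A molecule with two or more neighbours in $D$ is added at once.
- A molecule of $Q$ with one neighbour in $D$ is added when its other three bonds burst.

The process increases with $Q$. For $Q=\Lambda$ it contains all molecules released up to time $t$, by (2) and induction on the release order. Call $Q$ *filled* if its own process covers it by time $t$.

We first show that, for small $p$, a rectangle of semiperimeter between $M$ and $2M$ is filled with probability at most $Cp^{13}$. Its area is at most $M^2$, and nuclei are independent on each checkerboard sublattice. It therefore has at least $K$ nuclei with probability at most $2(p^{\varepsilon/2}L)^{K/2}$. Choose the constant $K$ to make this less than $p^{13}$, and assume that there are fewer than $K$ nuclei.

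Let $2\Phi$ be the number of bonds leaving $D$. Initially $\Phi\le2K$. Instant additions do not increase $\Phi$, and each burst addition increases it by one. Before the $j$-th burst addition there are thus at most $2(2K+j-1)$ candidate triples. None of their bonds touches $D$.

Condition on the nuclei, on the additions so far, and on all marks of the bonds touching $D$. The only information about the other bonds is that certain bursts have not occurred, which is a decreasing event. By Harris' inequality and Lemma (c), the $j$-th waiting time plus $\ell$ dominates an exponential variable of rate $2r(2K+j-1)$, where $r=(1+o(1))3p^3$.

These are the rates of a branching process in which $2K$ initial individuals, and all their descendants, split at rate $2r$. At time $t+M\ell$ its size is a sum of $2K$ geometric variables, each of mean $p^{-(1-\varepsilon)/2+o(1)}$. It reaches $M$ with probability at most $\exp(-p^{-\varepsilon/5})$. Filling requires $\Phi\ge M$, so the claim follows. There are $O(p^{-11})$ such rectangles in $\Lambda$, so w.h.p. none is filled.

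Now build the process in $\Lambda$ from single nuclei, as in [12,16]. Each step either extends a rectangle by one row, or replaces two rectangles at distance at most two by the smallest rectangle containing both. By induction, every rectangle obtained is filled. The largest semiperimeter at most doubles in one step, so w.h.p. it stays below $M$. The origin can then be released only if a nucleus lies within distance $M$. This has probability at most $CM^2pL\to0$. ∎

**Rhombohedral 2D polymer:** On the triangular lattice, growth starts from pairs of released molecules. Their density at time $t$ is of order $t^2p^{11}$. A facet acquires new rows at a rate of order $p^4$ per site, and kinks move at speed $p^3$, which suggests a facet speed $p^{7/2}$. The condition $t^2p^{11}(tp^{7/2})^2\sim1$ then gives $t\sim p^{-9/2}$, that is, $kt\sim p^{-7/2}$. We now prove this.

**Theorem 4.** On the triangular lattice, w.h.p.

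$$\frac{p^{-7/2}}{\ln(1/p)}\le kt_0\le p^{-7/2}\ln(1/p). \tag{5}$$

*Proof of the upper bound.* Put $\rho=p^{-1}L^{-1/2}$. Select of order $\rho^2$ molecules within distance $\rho$ of the origin, at mutual distances at least four. Wait until $\lceil\rho p^{1/2}\rceil$ of them have had a six-bond burst. Then choose one neighbour of each, and wait for the other five bonds of one such neighbour to burst. By Lemma (b), both stages take mean time $O(p^{-11/2}/\rho)$. Five four-bond bursts, in mean time $O(p^{-4})$, complete a hexagon of radius one.

The ring around a hexagon of radius $R$ consists of six corners and six sides of $R$ molecules. Every side molecule has two neighbours in the hexagon. Cut each side into segments of length between $w$ and $2w$, where $w=\min(R,\lceil p^{-1/2}\rceil)$. A segment is released by one four-bond burst followed by three-bond bursts. From any state this takes mean time $O(p^{-4}/w+wp^{-3})$. The corners follow in mean time $O(p^{-3})$.

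The rings with $R\le p^{-1/2}$ take mean time $O(p^{-4}L)$ in total. For larger $R$ the segment time has mean $O(p^{-7/2})$ from any state, and hence an exponential tail on that scale. The slowest of the $O(1/p)$ segments then takes mean time $O(p^{-7/2}L)$. Summing up to $R=\rho$ gives $\langle t_0\rangle=O(p^{-9/2}L^{1/2})$, and Markov's inequality gives the bound.

*Proof of the lower bound.* Put $t=p^{-9/2}/L$ and consider the molecules released by time $t$. A *source* has no earlier neighbour. All other released molecules are *followers*. A *seed* is a follower whose earlier neighbours are all sources.

By (2), a seed at $x$ requires bursts of two disjoint sets. One is the six bonds of a neighbour. The other is either the five remaining bonds of $x$ or the six bonds of a second neighbour. By Lemma (a), this event has probability at most

$$\sigma=Ct^2p^{11}=Cp^2/L^2 .$$

Such events at mutual distances at least four are independent.

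*Step 1: tracing back.* We use time-ordered paths, in the spirit of [9,10], with rules adapted to this lattice. Choose one of the six facet normals as "up". Every molecule then has two upper, two lateral and two lower neighbours. From a follower $x$, move by the first rule that applies:

- **P.** If $x$ is adjacent to a source $v$, go to the earliest follower $x'$ adjacent to $v$. Stop if $x'$ is a seed. Otherwise continue to an earlier follower adjacent to $x'$.
- **U.** If $x$ has an earlier upper neighbour, go to the earliest one.
- **S.** If $x$ has at most two earlier neighbours, go to one of them.
- **H.** Otherwise $x$ has an earlier lateral neighbour; go to it.

The path visits successively earlier followers and ends at a seed. No source is used twice, since everything after a P step is earlier than $x'$.

*A U step is never followed by an H step.* Suppose that U leads from $x$ to $z$. The lower neighbour $x$ of $z$ is later than $z$. The other upper neighbour of $x$ is a lateral neighbour of $z$, and it is not earlier than $z$. So if $z$ has no earlier upper neighbour, it has at most two earlier neighbours.

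The path therefore splits into blocks. Each block is a run of H steps, then a run of U steps, then one S or P step; either run may be empty. By (2), the path supplies the following disjoint bursting sets:

- For each P step, the six bonds of its source.
- For each S step, four bonds of $S_x$.
- For each H step except the first of its run, the two upper bonds and the bond to the preceding molecule.

The triples and quadruples burst in the reverse order of the path.

*Step 2: counting paths.* Put $\lambda=Ap^{7/2}$, with a constant $A$ chosen below. Let $W_n$ be the waiting time, from any fixed instant, for a burst of $n$ bonds not used before. Lemma (a) gives

$$\langle e^{-\lambda W_4}\rangle\le5p^4/\lambda,\qquad \langle e^{-\lambda W_3}\rangle\le1-\lambda/(48p^3).$$

The first follows by integrating $\lambda e^{-\lambda u}p^4(1+4u)$ over $u$. The second follows from $P(W_3>1/(12p^3))\ge1/2$.

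The successive waiting times add up to at most $t$. By independence and Markov's inequality, a prescribed path has probability at most $e^{\lambda t}$ times the product of these factors, with a further factor $6p^6t$ for each P step. Summing over the length and direction of one H run, which cannot turn back, gives at most $1+96p^3/\lambda$.

Put $b=6\lambda t=6A/(pL)$. Suppose that a path of $n$ blocks ends more than $b$ rows below its start. An S or P step descends at most three rows. Hence $n>b/3$, and there are fewer than $3n$ U steps.

The positions and directions of the U steps can be chosen in at most $2^{7n}$ ways. Each S or P step, together with its bond set, has a bounded number of choices. The total probability for $n$ blocks is thus at most

$$e^{\lambda t}\left[C\left(1+\frac{96p^3}{\lambda}\right)\left(\frac{p^4}{\lambda}+p^6t\right)\right]^n\le e^{\lambda t}\left(\frac{C'}{A^2}\right)^n$$

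for small $p$, where $C'$ does not depend on $A$. Take $A^2=eC'$. The sum over $n>2\lambda t$ is then at most $2e^{-\lambda t}$, which is smaller than any power of $p$.

So w.h.p., for every follower in $\Lambda$ and all six directions, the traced seed lies at most $b$ rows below that follower. We assume this from now on.

*Step 3: merging.* Add the followers in release order, joining those at distance at most two into clusters. A traced path stays inside its cluster. The lattice diameter of a set is the largest of its widths along the three facet normals. The diameter of a cluster therefore exceeds that of its seeds by at most $2b$.

Put $\beta=2b+4$ and $d=\text{diameter}+4$. We claim that a cluster with $j$ seeds has $d\le(2j-1)\beta$. This is clear for $j=1$.

For $j>1$, consider the addition that first brought all its seeds into one cluster. It joined clusters with $j_1,\dots,j_i$ seeds, where either $i\ge2$ or the added molecule was itself a seed. By induction, the resulting diameter is at most $\beta\sum_h(2j_h-1)\le(2j-2)\beta$. Afterwards the diameter can exceed this by at most $2b$, which proves the claim. In particular, the diameter is at most $5jb$.

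Among any $j$ seeds, $j'=\lceil j/37\rceil$ are at mutual distances at least four. Put $J=\lceil L\rceil$. For $j\le19J$, the probability of finding $j$ seeds within distance $5jb$ of a given molecule is at most

$$\frac{(Cj^2b^2\sigma)^{j'}}{j'!}\le(CL^{-3})^{j/37}, \tag{6}$$

because $b^2\sigma=O(L^{-4})$.

One addition joins at most 18 clusters. The first cluster to acquire at least $J$ seeds therefore has at most $19J$. For $J\le j\le19J$, the bound (6) is smaller than any power of $p$, so w.h.p. no such cluster forms in $\Lambda$.

If the origin is a follower, its cluster then has $j$ seeds with $1\le j<J$. The sum of (6) over these $j$ tends to zero. Finally, the origin is a source with probability at most $6p^6t\to0$. ∎

**Comparison:** Table 1 collects the results. In every case $\tau^{-1}=kp^\theta$, up to constants and at most one factor $L$. By (1),

$$E_a=E+\theta\Delta, \tag{7}$$

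and the attempt frequency is $\nu(\nu/\nu')^\theta$ with the same accuracy.

| Network | $k\tau$ | $E_a$ | Shape of $y(t)$ |
|---|---|---|---|
| Dimer | $1$ | $E$ | exponential |
| Finite cluster | of order $p^{1-c}$ | $E+(c-1)\Delta$ | not determined |
| Chain | $(2p)^{-1/2}$ | $E+\Delta/2$ | Gaussian |
| Tetragonal | $L/(12p^2)$ | $E+2\Delta$ | sharp step |
| Rhombohedral | $p^{-7/2}$, within a factor $L$ | $E+7\Delta/2$ | not determined |

**Table 1.** Decomposition times for $p\to0$. The last three rows refer to perfect infinite lattices.

The heat of depolymerization does not enter these times. A network can therefore be energetically less stable than the dimer and still decay far more slowly, which is the combination noted in [1].

The next statement holds for all $p$. It is the "new better than used" property of monotone processes [17].

**Theorem 5.** Let a perfect lattice, or a sample of dimers only, undergo any thermal history followed by a test cycle. Of the molecules present at the start of the cycle, the fraction released during it is at least as large as for a fresh sample.

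*Proof.* Condition on any state at the start of the cycle in which the origin survives. Run this state and the intact state with the same marks. The first always has at least the open bonds and released molecules of the second, so its origin is released no later. Average over the state, and use the fact that all molecules are equivalent. ∎

The apparent rate of a perfect network thus never falls below its initial value. Suppose that the length change measures the released fraction. Then, within this model, the drop from $7\cdot10^{15}$ to $7.3\cdot10^{14}$ Hz in [1] requires a heterogeneous sample. This supports the mixture that Nagel et al. proposed tentatively.

The results also test whether healing alone, with the same $k$ and $p$ in all phases, explains the measured rates. The following estimates use the asymptotic formulas at finite $p$.

- Chains that are $10^3$ times slower than dimers require $p\lesssim5\cdot10^{-7}$ by (3), with or without chain ends.
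- A perfect tetragonal layer would then be more than $10^{12}$ times slower than the dimer.
- Even a molecule on a single four-ring has $P(t_x\le t)\le8kpt$ by Theorem 1, and so $k\tau\gtrsim10^5$.

The observed factor for the 2D sample is only about $10^4$ [1,2]. So either that sample contained few small rings, or $k$ or $p$ differs between the phases. The model does not calculate these parameters, and it has not been established that $p$ is small in real samples. Isothermal measurements on well-ordered crystals could test this through the Gaussian decay (3) and the sharp step (4).

## CONCLUSIONS

The decomposition times of C₆₀ dimers, finite clusters, chains and both 2D polymers have been derived from reversible breaking of single bonds. For fast healing, the activation energy exceeds the bond barrier by $\Delta/2$ in chains, $2\Delta$ in tetragonal layers and $7\Delta/2$ in rhombohedral layers. The prefactor is asymptotically exact for chains and tetragonal layers. For rhombohedral layers it is determined only up to a logarithmic factor. Perfect chains and tetragonal layers do not follow a first-order law in this limit, and at any healing rate a falling attempt frequency implies heterogeneity.
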